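\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\KK{\mathcal{K}}
\newcommand\UU{\mathcal{U}}
\newcommand\CC{\mathcal{C}}
\newcommand\Rat{\mathbb{Q}}
\newcommand\Int{\mathbb{Z}}
\newcommand\Real{\mathbb{R}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ep{\varepsilon}

\title{Rowmotion and Coxeter-motion on Minuscule Posets\\ over Noncommutative Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Birational rowmotion can be defined for labelings of a finite poset by invertible elements of any semiring.
Okada proved periodicity, reciprocity and file homomesy for minuscule posets with positive real labels,
and Grinberg and Roby proved periodicity and reciprocity for rectangles over noncommutative rings.
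We prove these three properties for every minuscule poset over every semiring, for both rowmotion and Coxeter-motion;
periodicity holds up to an explicit twist, and file homomesy holds modulo commutators.
The proof is uniform and uses no computer.
It answers the question of Grinberg and Roby about semirings and proves Okada's reciprocity conjecture for Coxeter-motion.
\par
Mathematics Subject Classification: 05E18 (primary), 06A11, 16G20, 16Y60 (secondary)
\end{abstract}

\section{Introduction}

Birational rowmotion, introduced by Einstein--Propp \cite{EP}, lifts rowmotion from the order ideals of a finite poset $P$ to labelings of $P$.
Its definition needs only addition, multiplication and inversion, so it makes sense over a \emph{semiring} $S$ (see \cite{JR,GR3}).
By this we mean a set satisfying the axioms of a unital ring except for the existence of additive inverses.
Multiplication need not be commutative, and addition need not be cancellative.
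We write $S^\times$ for the group of invertible elements.

Let $\widehat P$ be $P$ with a new maximum $\hat 1$ and a new minimum $\hat 0$.
For $A,B\in S^\times$, let $\KK^{A,B}(P)$ be the set of maps $F:\widehat P\to S^\times$ with $F(\hat1)=A$ and $F(\hat0)=B$.
The \emph{toggle} $\tau_v$ at $v\in P$ changes only the label at $v$, by the rule
\begin{equation}\label{eq:toggle}
(\tau_vF)(v)=\Bigl(\sum_{u\in\widehat P,\ u\lessdot v}F(u)\Bigr)\,F(v)^{-1}\Bigl(\sum_{w\in\widehat P,\ w\gtrdot v}F(w)^{-1}\Bigr)^{-1}.
\end{equation}
It is a partial map, defined when both sums are invertible.
\emph{Rowmotion} $\rho$ applies each toggle once, from the top of $P$ to the bottom.
(In \cite{GR3} labels are not assumed invertible, but they are forced to be so once $\rho^2F$ is defined.)

Let $P$ be the minuscule poset of a minuscule weight $\lambda=\varpi_m$ of a simple Lie algebra, with Dynkin diagram $I$ and Coxeter number $h$.
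The poset has a rank function $\rk:P\to\{1,\dots,h-1\}$, a coloring $c:P\to I$ with \emph{files} $P^i=c^{-1}(i)$, and an involutive anti-automorphism $\iota$ (see Section~3).
We assume that $I$ is simply-laced.
Nothing is lost, since the minuscule posets of types $B_n$ and $C_n$ also occur in types $D_{n+1}$ and $A_{2n-1}$ with the same $h$, and their files are unions of files of the latter.

For positive real labels, Okada \cite{O} proved that $\rho$ has order $h$ and satisfies reciprocity and file homomesy, lifting results of Rush--Shi \cite{RS} and Rush--Wang \cite{RW}.
His proofs of the first two properties go case by case, relying on \cite{GR1,GR2} and, in types $E_6$ and $E_7$, on a computer.
Our first result holds for arbitrary $S$.
Write $\equiv$ for congruence in $S^\times$ modulo the commutator subgroup, and put $\Phi_i(F)=\prod_{v\in P^i}F(v)$, in any order.

\begin{theorem}\label{thm:main1}
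Let $P$ be a minuscule poset, $S$ a semiring, $F\in\KK^{A,B}(P)$ and $v\in P$.
\begin{enumerate}
\item[(a)] (periodicity) If $\rho^hF$ is defined, then
\[(\rho^hF)(v)=BA^{-1}\,F(v)\,B^{-1}A.\]
\item[(b)] (reciprocity) If $\rho^{\rk v}F$ is defined, then
\[(\rho^{\rk v}F)(v)=B\,F(\iota v)^{-1}A.\]
\item[(c)] (file homomesy) If $\rho^hF$ is defined, then for every $i\in I$
\[\prod_{k=0}^{h-1}\Phi_i(\rho^kF)\equiv A^{h\langle\varpi_i^\vee,-w_0\lambda\rangle}B^{h\langle\varpi_i^\vee,\lambda\rangle},\]
where $\varpi_i^\vee$ is the fundamental coweight and $w_0$ the longest element of the Weyl group.
\end{enumerate}
\end{theorem}

In particular $\rho^hF=F$ if $B^{-1}A$ is central.
The twist in (a) and the commutators in (c) cannot be removed, as the one-element poset shows: there $\rho$ sends a label $x$ to $Bx^{-1}A$.

When $P$ is a rectangle and $S$ is a ring, parts (a) and (b) are the main theorems of Grinberg--Roby \cite{GR3}.
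They asked whether these hold over semirings, and recorded the question as unresolved in 2026 \cite[Section~5]{GR4}.
Theorem~\ref{thm:main1} answers it affirmatively.
Over noncommutative rings the theorem also covers the shifted staircases, the double-tailed diamonds and the two exceptional posets.
The conjectures of \cite{GR3} on non-minuscule posets are not addressed here.

For $S=\Real_{\ge0}$ we obtain a uniform proof of Okada's identities, and for the tropical semiring a uniform proof of piecewise-linear periodicity.
A uniform approach to the latter was given by Garver--Patrias--Thomas \cite{GPT}; Rush \cite[Section~1]{Ru} reports a gap in it and treats height two.

Our second result concerns Coxeter-motion \cite{O}.
Let $\sigma_i$ be the product of the commuting toggles $\tau_v$, $v\in P^i$.
A \emph{Coxeter-motion map} is the product of the $\sigma_i$, $i\in I$, in some order.
Let $I=I_1\sqcup I_2$ be a bipartition of the tree $I$, put $\gamma_a=\prod_{i\in I_a}\sigma_i$, and let $\delta=\gamma_1\gamma_2\gamma_1\cdots$ have $h$ factors.

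\begin{theorem}\label{thm:main2}
Let $P$, $S$, $F$, $v$ be as above, and let $\gamma$ be a Coxeter-motion map.
\begin{enumerate}
\item[(a)] (periodicity) If $\gamma^hF$ is defined, then $(\gamma^hF)(v)=BA^{-1}F(v)B^{-1}A$.
\item[(b)] (reciprocity) If $\delta F$ is defined, then $(\delta F)(v)=BF(\iota v)^{-1}A$.
\item[(c)] (file homomesy) If $\gamma^hF$ is defined, then Theorem~\ref{thm:main1}~(c) holds with $\gamma$ in place of $\rho$.
\end{enumerate}
\end{theorem}

For positive real labels, (a) and (c) are proved in \cite{O}, and (b) is the conjecture of \cite[Section~5.3]{O}.

We first prove reciprocity over $\Rat$-algebras, using a linear system with coefficients in the preprojective algebra of $I$.
That proof uses subtraction.
The following general principle then carries the result to all semirings.

\begin{theorem}\label{thm:transfer}
Let $G$ be the free group on $x_1,\dots,x_n,z_1,\dots,z_N$.
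For each $k$, let $y_k,y_k'$ lie in the subgroup generated by $x_1,\dots,x_n,z_1,\dots,z_{k-1}$.
Call a homomorphism $f:G\to S^\times$ an \emph{evaluation} in $S$ if $f(z_k)=f(y_k)+f(y_k')$ for all $k$.
If $g\in G$ satisfies $f(g)=1$ for all evaluations in $\Rat$-algebras, then $f(g)=1$ for all evaluations in semirings.
\end{theorem}

Section~2 treats generalities and proves Theorem~\ref{thm:transfer}.
Section~3 relates minuscule posets to preprojective algebras.
Reciprocity and periodicity are proved in Section~4, and file homomesy in Section~5.

\section{Generalities on rowmotion}

\subsection{Height functions}

It is convenient to view all our maps as different slicings of one recurrence, as Einstein--Propp \cite{EP} do for rowmotion and promotion.
Let $P$ be graded.
A \emph{height function} is a map $s:P\to\Int$ such that $s(x)\equiv\rk x \pmod 2$ for all $x$, and $|s(x)-s(y)|=1$ whenever $x\lessdot y$.
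If all neighbors of $x$ in $P$ have height $s(x)+1$, a \emph{move} at $x$ applies $\tau_x$ to the labeling and raises $s(x)$ by $2$.

Suppose that a sequence of moves leads from $s$ to $s'$ and is defined on $F$.
Let $F(x,t)$ be the label of $x$ while its height is $t$, and put $F(\hat1,t)=A$, $F(\hat0,t)=B$.
For $s(x)\le t\le s'(x)-2$ and $t\equiv \rk x\pmod 2$ we then have
\begin{equation}\label{eq:E}
F(x,t+2)\sum_{w\gtrdot x}F(w,t+1)^{-1}=\Bigl(\sum_{u\lessdot x}F(u,t+1)\Bigr)F(x,t)^{-1},
\end{equation}
and both sides are invertible.
For example, $\rho$ is a sequence of moves from $s=-\rk$ to $s+2$.

\subsection{From $\Rat$-algebras to semirings}

In this subsection we prove Theorem~\ref{thm:transfer}; the notation introduced here is not used later.
Let $\UU$ be the quotient of the semiring $\mathbb N[G]$ by the additive congruence generated by
\begin{equation}\label{eq:U}
az_kb=ay_kb+ay_k'b\qquad(a,b\in G,\ 1\le k\le N).
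\end{equation}
Then $\UU$ is a semiring, and every evaluation factors through it.
Put $R=\Int[G]/(z_k-y_k-y_k')_k$.
By hypothesis $g=1$ in $\Rat\otimes R$, and we must show that $g=1$ in $\UU$.

For $u,u'\in\UU$, write $u\le u'$ if $u+w=u'$ for some $w\in\UU$, and $u\preceq u'$ if $u\le nu'$ for some $n\ge1$.
Both preorders are compatible with addition and with multiplication on either side.
A \emph{face} is an additive submonoid of $\UU$ that is closed downward under $\le$.
Let $\langle X\rangle$ be the smallest face containing $X$.

\begin{lemma}\label{lem:face}
If $u,u'$ lie in a face $J$ and have the same image in $\Rat\otimes R$, then $u+w=u'+w$ for some $w\in J$.
\end{lemma}

\begin{proof}
The group $G$ acts by left multiplication on the poset of faces, fixing the smallest face $J_0$.
Consider the category of functors from this poset to abelian groups, and write $t$ for all transition maps.
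This is a Grothendieck category, so it has injective hulls.
Let $V(J')$ be the Grothendieck group of a face $J'$, and let $E\supset V$ be an injective hull of the functor $V$.

The functor represented by $J'$ takes the value $\Int$ on faces containing $J'$ and $0$ elsewhere.
It embeds in the functor represented by $J_0$, and multiplication by a positive integer on it is a monomorphism.
By injectivity of $E$, every map $t:E(J_0)\to E(J')$ is therefore surjective, and $E(J_0)$ is divisible.

Each $a\in G$ gives a natural isomorphism $V(J')\to V(aJ')$.
As $J'\mapsto E(aJ')$ is an injective hull of $J'\mapsto V(aJ')$, this extends to a natural transformation $E(J')\to E(aJ')$, and every such extension is an isomorphism.
Choose extensions $\phi_{x_i}$, and define $\phi_a$ for all $a\in G$ by composition and by the recursion
\[\phi_{z_k}=t\phi_{y_k}+t\phi_{y_k'}.\]
This makes sense because $y_kJ'$ and $y_k'J'$ are contained in $z_kJ'$.
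By \eqref{eq:U} it extends the action of $z_k$ on $V$, so it is again an isomorphism.
On $E(J_0)$ the recursion reads $\phi_{z_k}=\phi_{y_k}+\phi_{y_k'}$.
Thus $E(J_0)$ is an $R$-module.

Write $u$ and $u'$ as sums of elements of $G$, all necessarily in $J$, and let $\sum n_aa\in\Int[G]$ be the difference of these sums.
Its image in $R$ is torsion, so it annihilates the divisible group $E(J_0)$.
By naturality, the map $\sum n_a\,t\phi_a:E(\langle1\rangle)\to E(J)$ vanishes on the image of $E(J_0)$, which is all of $E(\langle1\rangle)$.
Applying it to the class of $1$ in $V(\langle1\rangle)$ shows that $u=u'$ in $V(J)$, as required.
\end{proof}

A \emph{splitting} is a pair $(p,p')=(a^{-1}z_k^{-1}y_ka,\ a^{-1}z_k^{-1}y_k'a)$ with $a\in G$, and its members are called \emph{parts}.
The set of parts is closed under conjugation.
In $\UU$ we have $p+p'=1$, so every part is $\le1$.
Moreover $pp'=p'p$ in $\UU$, since $p^{-1}=1+p^{-1}p'$ commutes with $p^{-1}p'$.
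For a set $W$ of parts, let $M(W)\subset G$ be the monoid it generates.

\begin{lemma}\label{lem:orient}
If $W$ contains a member of every splitting, then $gc$ is a product of parts for some $c\in M(W)$.
\end{lemma}

\begin{proof}
Let $H$ be the monoid generated by all parts and the inverses of the elements of $W$.
Moving inverses to the right by conjugation, we see that it suffices to prove $g\in H$.
Put $K=H\cap H^{-1}$, and give $G/K$ the $G$-invariant partial order in which $aK\le bK$ means $a\in bH$.
For each $\omega\in G/K$ we have $y_k\omega\le z_k\omega$ and $y_k'\omega\le z_k\omega$, and at least one of these is an equality.

Since $G$ is free, we can define $\kappa:G\times G/K\to\Rat_{>0}$ recursively by the cocycle rule $\kappa(ab,\omega)=\kappa(a,b\omega)\kappa(b,\omega)$ and by
\[
\kappa(x_i,\omega)=1,\qquad
\kappa(z_k,\omega)=\mathbf 1_{y_k\omega=z_k\omega}\,\kappa(y_k,\omega)+\mathbf 1_{y_k'\omega=z_k\omega}\,\kappa(y_k',\omega).
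\]
Put $\mu(a)=\kappa(a,K)$ if $aK=gK$, put $\mu(a)=\infty$ if $aK>gK$, and put $\mu(a)=0$ otherwise.
In each of the three cases for $az_kb$, the function $\mu$ respects \eqref{eq:U}.
So it extends to an additive map $\UU\to[0,\infty]$.

If $g\notin H$, then $\mu(1)=0$ and $0<\mu(g)<\infty$, so $\mu$ is finite on $\langle1+g\rangle$.
But Lemma~\ref{lem:face} gives $g+w=1+w$ with $w\in\langle1+g\rangle$, a contradiction.
\end{proof}

The next proof adapts the use of prime subgroups in the theory of lattice-ordered groups (cf.\ \cite{H}).

\begin{lemma}\label{lem:bounded}
We have $g\preceq1\preceq g$.
\end{lemma}

\begin{proof}
Since $g^{-1}$ satisfies the same hypothesis as $g$, it is enough to prove $g\preceq1$.
Suppose not.
By Zorn's lemma there is a maximal set $W$ of parts such that $gc\not\preceq1$ for all $c\in M(W)$.
By Lemma~\ref{lem:orient}, some splitting $(p,p')$ has no member in $W$.
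By maximality there are words $d$ in $W\cup\{p\}$ and $d'$ in $W\cup\{p'\}$, both of length at most $n$ say, with $gd\preceq1$ and $gd'\preceq1$.

Let $c\in M(W)$ be the product of all letters from $W$ in these words.
Then $cp$ is $\le$ every letter of $d$, and $cp'$ is $\le$ every letter of $d'$.
Each term in the expansion of $c^{2n}=(cp+cp')^{2n}$ has at least $n$ factors $cp$ or at least $n$ factors $cp'$, and all factors are $\le 1$.
So each term is $\le d$ or $\le d'$.
Hence $gc^{2n}\preceq1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Suppose that $g\ne1$ in $\UU$, and put $\CC=\{w\in\UU: g+w=1+w\}$.
This set is closed upward under $\le$ and does not contain $0$, so it is disjoint from $\langle\emptyset\rangle$.
Choose a maximal set $X$ of parts such that $J=\langle X\rangle$ is disjoint from $\CC$.

We claim that $X$ contains a member of every splitting.
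Suppose that $(p,p')$ is an exception.
By maximality, and because $1\preceq g$, there are $n\ge1$ and $j\in J$ such that $\CC$ contains
\[np+j,\qquad np'+j,\qquad ngp+j,\qquad ngp'+j.\]
Multiply the corresponding equations on the right by any $q\le1$, and use $jq\le j$.
We find that, if $q'\ge pq$ or $q'\ge p'q$, then
\begin{equation}\label{eq:swap}
gq+w=q+w\qquad\text{whenever } w\ge nq'+j \text{ or } w\ge ngq'+j.
\end{equation}
Now put $q_k=p^kp'^{\,2n-k}$ and expand
\[1+j=(p+p')^{2n}+j=\sum_{k=0}^{2n}\binom{2n}{k}q_k+j.\]
Replace the $2^{2n}$ summands $q_k$ by $gq_k$, one at a time.
When replacing a summand $q=q_k$, take $q'=q_k$ if $0<k<2n$, take $q'=q_1$ if $k=0$, and take $q'=q_{2n-1}$ if $k=2n$.
At least $2n-1$ of the other summands are $q'$ or $gq'$, so $n$ of them are of the same kind.
By \eqref{eq:swap} the sum does not change.
At the end we obtain $1+j=g+j$, so $j\in\CC\cap J$.
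This contradiction proves the claim.

By Lemmas~\ref{lem:face} and \ref{lem:bounded}, $\CC$ meets $\langle 1+g\rangle=\langle1\rangle$, so $1\notin J$.
Hence the set $W$ of parts outside $J$ contains a member of every splitting.
By the claim, each $p\in W$ satisfies $p+p'=1$ for some $p'\in J$.
Inductively, each $c\in M(W)$ satisfies $c+j=1$ for some $j\in J$, and therefore $c\notin J$.

By Lemma~\ref{lem:orient} we have $gc=d$, with $c\in M(W)$ and $d$ a product of parts.
If a factor of $d$ were in $J$, then $d\in J$, and $c\preceq gc=d$ would give $c\in J$.
Thus $d\in M(W)$.
Write $c+j=1=d+j'$ with $j,j'\in J$.
Then
\[g+j'=d+gj+j'=1+gj.\]
Here $gj\in J$ because $g\preceq1$, and $j'=gj$ in $\Rat\otimes R$ because $g=1$ there.
By Lemma~\ref{lem:face}, $j'+w=gj+w$ for some $w\in J$.
Then $g+(j'+w)=1+(j'+w)$, so $j'+w\in\CC\cap J$.
This is a contradiction.
\end{proof}

\section{Minuscule posets}

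\subsection{Definition and basic properties}

Write $i\sim j$ for adjacency in $I$, let $\alpha_i$ be the simple roots, and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$.
The weight $\lambda=\varpi_m$ is \emph{minuscule} if it pairs with every coroot to $0$ or $\pm1$.
The minuscule poset $P$ consists of the positive coroots that pair with $\lambda$ to $1$, in the root order.
We use the following standard facts (see \cite{P} and \cite[Section~3.1]{O}).
\begin{itemize}
\item There is a coloring $c:P\to I$ such that $J\mapsto\mu_J=\lambda-\sum_{x\in J}\alpha_{c(x)}$ is an isomorphism from the lattice of order ideals of $P$ onto the Weyl orbit of $\lambda$, in reverse root order.
\item $P$ is graded with ranks $1,\dots,h-1$. It has a minimum $v_{\min}$ of color $m$ and a maximum $v_{\max}$ of color $m^*$.
\item Each file is a chain, and $x\lessdot y$ implies $c(x)\sim c(y)$.
\end{itemize}
An element is thus determined by its color and rank.
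Let $\chi(i,r)\in\{0,1\}$ be the number of elements of color $i$ and rank $r$.

\begin{lemma}\label{lem:mesh}
\begin{enumerate}
\item[(a)] If $\rk y=\rk x+1$ and $c(x)\sim c(y)$, then $x\lessdot y$.
\item[(b)] For $i\in I$ and $1\le r\le h-1$ we have $\chi(i,r-1)+\chi(i,r+1)=\sum_{j\sim i}\chi(j,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairing $\langle\alpha_i^\vee,\mu_J\rangle$ is $1$ if an element of color $i$ can be added to $J$, is $-1$ if one can be removed, and is $0$ otherwise.
Let $J_r=\{x:\rk x\le r\}$.

(a) Otherwise both $x$ and $y$ can be added to $J=J_{\rk x}\setminus\{x\}$.
Then the coroot $\alpha_{c(x)}^\vee+\alpha_{c(y)}^\vee$ pairs with $\mu_J$ to $2$, which is impossible.

(b) We have $\langle\alpha_i^\vee,\mu_{J_r}\rangle=\chi(i,r+1)-\chi(i,r)$ for $0\le r\le h-1$.
Pair the identity $\mu_{J_{r-1}}-\mu_{J_r}=\sum_j\chi(j,r)\alpha_j$ with $\alpha_i^\vee$.
\end{proof}

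Let $x^\pm$ denote the element of color $c(x)$ and rank $\rk x\pm2$, if it exists.
The lemma has the following consequences.
\begin{enumerate}
\item[(M1)] If $x^+$ exists, then $x$ has exactly two upper covers, and they are the lower covers of $x^+$. Otherwise $x$ has exactly one upper cover in $\widehat P$. The dual statement holds for $x^-$.
\item[(M2)] For each $j\sim c(x)$, the element $x$ has a lower or an upper cover of color $j$.
\end{enumerate}

\subsection{The preprojective algebra}

Let $\Lambda=\bigoplus_d\Lambda_d$ be the preprojective algebra of $I$ over $\Rat$.
It is generated by orthogonal idempotents $e_i$ of degree $0$ with sum $1$, and elements $a_{ij}=e_ia_{ij}e_j$ of degree $1$ for $i\sim j$, subject to
\begin{equation}\label{eq:preproj}
\sum_{j\sim i}a_{ij}a_{ji}=0\qquad(i\in I).
\end{equation}
It has an anti-automorphism $b\mapsto\bar b$ fixing $e_i$ and exchanging $a_{ij}$ with $a_{ji}$.
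We need one known fact, the Frobenius property (see \cite{BBK} and \cite[Sections~2 and~4]{EE}):
the space $\Lambda_{h-2}e_i=e_{i^*}\Lambda_{h-2}e_i$ is one-dimensional, and multiplication
\begin{equation}\label{eq:frob}
e_{i^*}\Lambda_{h-2-d}\,e_j\times e_j\Lambda_d\,e_i\longrightarrow e_{i^*}\Lambda_{h-2}\,e_i
\end{equation}
is a perfect pairing for all $i,j,d$.

The relation between $P$ and the module $\Lambda e_m$ is also known (cf.\ \cite{GPT,DEKM}).
We derive the form we need.

\begin{lemma}\label{lem:basis}
We have $\dim e_i\Lambda_{r-1}e_m=\chi(i,r)$ for $1\le r\le h-1$.
There are basis vectors $\pi_x$ of $e_{c(x)}\Lambda_{\rk x-1}e_m$ with $\pi_{v_{\min}}=e_m$, and signs $\ep(x,y)=\ep(y,x)$ on the edges of the Hasse diagram of $P$, with the following properties.
Put $[x,y]=\ep(x,y)a_{c(x)c(y)}$.
\begin{enumerate}
\item[(a)] If $x\lessdot y$, then $[y,x]\pi_x=\pi_y$.
\item[(b)] If $x$ has two upper covers $y,z$, then $\ep(x,y)\ep(y,x^+)=-\ep(x,z)\ep(z,x^+)$.
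\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the rank.
For $1\le r\le h-2$, the presentation of $\Lambda$ gives an exact sequence
\[e_i\Lambda_{r-2}e_m\longrightarrow\bigoplus_{j\sim i}e_j\Lambda_{r-1}e_m\longrightarrow e_i\Lambda_re_m\longrightarrow0.\]
If $P$ has an element $x$ of color $i$ and rank $r-1$, the first map sends $\pi_x$ to $\sum_{y\gtrdot x}\ep(x,y)\pi_y\ne0$; otherwise its source is zero.
So the cokernel has dimension $\chi(i,r+1)$ by Lemma~\ref{lem:mesh}~(b).

Suppose $P$ has an element $w$ of color $i$ and rank $r+1$.
Choose $y\lessdot w$, and put $\ep(y,w)=1$ and $\pi_w=a_{i\,c(y)}\pi_y$.
By the exact sequence, $\pi_w\neq0$.
If $w$ has a second lower cover $z$, then $x=w^-$ exists and $\ep(x,y)a_{i\,c(y)}\pi_y+\ep(x,z)a_{i\,c(z)}\pi_z=0$.
So $\ep(z,w)=-\ep(x,y)\ep(x,z)$ satisfies (a) and (b).
\end{proof}

Let $v\in P$ have color $i$ and rank $r$.
Then $\bar\pi_v$ spans $e_m\Lambda_{r-1}e_i$, so $e_{i^*}\Lambda_{h-1-r}e_m$ is one-dimensional by \eqref{eq:frob}.
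Hence there is an element $\iota v\in P$ with
\begin{equation}\label{eq:iota}
c(\iota v)=c(v)^*,\qquad \rk(\iota v)=h-\rk v,\qquad \pi_{\iota v}\bar\pi_v\ne0.
\end{equation}
This defines $\iota$, which is an involutive anti-automorphism by Lemma~\ref{lem:mesh}~(a).
(Comparing Theorem~\ref{thm:main1}~(b) with the reciprocity in \cite{O} shows that it is the involution used there.)

By \eqref{eq:frob} there is also a unique $\pi^x\in e_{m^*}\Lambda_{h-1-\rk x}e_{c(x)}$ with $\pi^x\pi_x=\pi_{v_{\max}}$.
Uniqueness gives
\begin{equation}\label{eq:dual}
\pi^{v_{\max}}=e_{m^*},\qquad \pi^y[y,x]=\pi^x\quad(x\lessdot y).
\end{equation}

\section{Reciprocity and periodicity}

\subsection{A Darboux transformation}

In this subsection $S$ is a $\Rat$-algebra and $F\in\KK^{A,B}(P)$.
We compute in $S\otimes_\Rat\Lambda$, where $S$ commutes with $\Lambda$.
A \emph{section} is a function $\Psi$ on $P$ with $\Psi(x)\in S\otimes e_{c(x)}\Lambda$.
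Put
\[
b^-_x(F)=\Bigl(\sum_{u\in\widehat P,\ u\lessdot x}F(u)\Bigr)F(x)^{-1},\qquad
b^+_x(F)=F(x)\sum_{w\in\widehat P,\ w\gtrdot x}F(w)^{-1},
\]
and define two operators on sections by
\[(L^\pm_F\Psi)(x)=b^\pm_x(F)\Psi(x)-\sum_{u\in P,\ u\lessdot x}[x,u]\Psi(u).\]
The recurrence for rowmotion says that $L^+_{\rho F}=L^-_F$.
We now construct a map from solutions of $L^-_F$ to solutions of $L^+_F$, in the manner of a Darboux transformation.
These two steps generalize the transition equation and the conversion lemma of Grinberg--Roby \cite{GR3} for rectangles.

Choose an upper cover $x^\uparrow$ of each $x\ne v_{\max}$.
For $y\ne v_{\min}$, let $y^\downarrow$ be the unique lower cover of $y$ if $y^-$ does not exist, and the lower cover different from $(y^-)^\uparrow$ otherwise.
Given a section $\Psi$ and a cover $x\lessdot y$ in $P$, put
\[T(x,y)=[x,y]\Psi(y)-\eta(x,y)F(y)F(x^+)^{-1}\Psi(x^+),\qquad \eta(x,y)=\ep(x,y)\ep(y,x^+),\]
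omitting the second term if $x^+$ does not exist.
Define a section $D_F\Psi$ by
\[(D_F\Psi)(v_{\max})=0,\qquad (D_F\Psi)(x)=(-1)^{\rk x}\,T(x,x^\uparrow)\quad(x\ne v_{\max}).\]

\begin{lemma}\label{lem:darboux}
Suppose that $Q=L^-_F\Psi$ vanishes at all elements of rank greater than $n$.
Then for $\rk x\ge n-1$ we have
\[(L^+_FD_F\Psi)(x)=\sum_{y:\ y^\downarrow=x}\pm[x,y]\,Q(y),\]
with signs independent of $S$, $F$ and $\Psi$.
\end{lemma}

\begin{proof}
All covers in this proof are taken in $P$.
Put $\varphi(x)=F(x)^{-1}\Psi(x)$.
For $y\neq v_{\min}$ we have
\begin{equation}\label{eq:Q}
Q(y)=\sum_{u\lessdot y}F(u)\bigl(\varphi(y)-[y,u]\varphi(u)\bigr).
\end{equation}
If $x$ has two upper covers $y,z$, then $[x^+,y]=\eta(x,y)[x,y]$, and so
\[T(x,y)=-\eta(x,y)F(y)\bigl(\varphi(x^+)-[x^+,y]\varphi(y)\bigr).\]
Since $\eta(x,z)=-\eta(x,y)$ by Lemma~\ref{lem:basis}~(b), equation \eqref{eq:Q} gives
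\begin{equation}\label{eq:TT}
T(x,y)-T(x,z)=-\eta(x,y)\,Q(x^+).
\end{equation}

Next we prove that, for every $x\in P$,
\begin{equation}\label{eq:key}
F(x)\sum_{y\gtrdot x}F(y)^{-1}T(x,y)+\sum_{u\lessdot x}[x,u]\,T(u,x)=\sum_{y\in Y}[x,y]\,Q(y),
\end{equation}
where $Y$ is the set of $y\gtrdot x$ for which $y^-$ does not exist.
In the first term on the left the multiples of $\varphi(x^+)$ cancel, leaving $F(x)\sum_{y\gtrdot x}[x,y]\varphi(y)$.
Since $\eta(u,x)[x,u]=[x,u^+]$, the second term equals
\[F(x)\Bigl(\sum_{u\lessdot x}[x,u][u,x]\varphi(x)-\sum_{u\lessdot x,\ u^+\text{ exists}}[x,u^+]\varphi(u^+)\Bigr).\]
The elements $u^+$ here are exactly the upper covers of $x$ outside $Y$, so their contributions cancel those of the first term.
For $y\in Y$, equation \eqref{eq:Q} reads $F(x)\varphi(y)=Q(y)+F(x)[y,x]\varphi(x)$.
So the left side of \eqref{eq:key} exceeds the right side by
\[F(x)\Bigl(\sum_{u\lessdot x}[x,u][u,x]+\sum_{y\in Y}[x,y][y,x]\Bigr)\varphi(x).\]
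By (M2), each neighbor of $c(x)$ is the color of exactly one of these $u$ and $y$.
The expression in parentheses therefore vanishes by \eqref{eq:preproj}, which proves \eqref{eq:key}.

Now let $\rk x\ge n-1$, and put $\Psi'=D_F\Psi$.
If $x^+$ exists, then $Q(x^+)=0$, so $T(x,y)$ is independent of $y$ by \eqref{eq:TT}.
Hence the first term of \eqref{eq:key} is $(-1)^{\rk x}b^+_x(F)\Psi'(x)$; for $x=v_{\max}$ both are zero.
For $u\lessdot x$ we have $T(u,x)=-(-1)^{\rk x}\Psi'(u)$ if $u^\uparrow=x$.
Otherwise $x=(u^+)^\downarrow$, and by \eqref{eq:TT} the same formula holds with an extra term $\pm Q(u^+)$.
Substituting in \eqref{eq:key} gives the lemma.
\end{proof}

\subsection{Local reciprocity}

Let $\Delta(x,y)$ be the larger of $|\rk x-\rk y|$ and the distance from $c(x)$ to $c(y)$ in $I$.
Call a height function $s$ \emph{admissible} if $|s(x)-s(y)|\le\Delta(x,y)$ for all $x,y\in P$.

\begin{prop}\label{prop:local}
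Let $S$ be a semiring.
Suppose that a sequence of moves between admissible height functions $s$ and $s'$ is defined on $F\in\KK^{A,B}(P)$.
If $v\in P$ and $t_0\equiv\rk(\iota v)\pmod2$ satisfy $s(\iota v)\le t_0$ and $t_0+h\le s'(v)$, then
\[F(v,t_0+h)=B\,F(\iota v,t_0)^{-1}A.\]
\end{prop}

\begin{proof}
By (M1), every sum in \eqref{eq:toggle} has at most two terms.
Introduce a letter $x_i$ for each initial label, including $A$ and $B$, and a letter $z_k$ for each two-term sum met during the moves.
Labelings on which the moves are defined then correspond to evaluations, and every $F(x,t)$ is the value of a fixed word.
By Theorem~\ref{thm:transfer} we may assume that $S$ is a $\Rat$-algebra.

Put $r=\rk v$.
After shifting all heights by an even integer, we may assume $t_0=r-h$.
For $0\le\ell\le r$, define $F_\ell\in\KK^{A,B}(P)$ by $F_\ell(x)=F(x,2\ell-\rk x)$ where this is defined, and $F_\ell(x)=1$ at the other $x\in P$.
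We must prove that $F_r(v)=BF_0(\iota v)^{-1}A$.

\smallskip\noindent\emph{Step 1: the equations that are available.}
For $0\le\ell\le r-1$ put
\[\Lambda(x,\ell)=e_{c(x)}\Lambda_d\,e_{c(v)},\qquad d=r-2-2\ell+\rk x.\]
Call $(x,\ell)$ \emph{active} if $\ell<\rk x\le\ell+h-r$ and $\Lambda(x,\ell)\neq0$.
For an active pair, the inequalities on $\ell$ and $\rk x$ give $d\ge|\rk x-r|$ and $h-2-d\ge|\rk x-(h-r)|$.
Also $d$ is at least the distance from $c(x)$ to $c(v)$, and by \eqref{eq:frob}, $h-2-d$ is at least the distance from $c(x)$ to $c(v)^*$.
So $t=2\ell-\rk x$ satisfies
\[t_0+h-2-t=d\ge\Delta(x,v),\qquad t-t_0=h-2-d\ge\Delta(x,\iota v).\]
By admissibility, $s(x)\le t\le s'(x)-2$.
Thus \eqref{eq:E} applies and gives
\begin{equation}\label{eq:active}
b^+_x(F_{\ell+1})=b^-_x(F_\ell)\in S^\times\qquad\text{if $(x,\ell)$ is active}.
\end{equation}
Note that $(v,r-1)$ and $(\iota v,0)$ are active, so the two labels in the statement are defined.

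\smallskip\noindent\emph{Step 2: the initial section.}
There is a section $\Psi_{r-1}$ with $\Psi_{r-1}(x)\in S\otimes\Lambda(x,r-1)$ such that $L^+_{F_r}\Psi_{r-1}$ equals $e_{c(v)}$ at $v$ and $0$ elsewhere.
Indeed, we solve recursively from the bottom: at an active pair the coefficient $b_x^+(F_r)$ is invertible, and at any other pair $\Lambda(x,r-1)=0$.
By \eqref{eq:dual}, every section $\Psi$ satisfies the telescoping identity
\[\sum_{x\in P}F_r(x)^{-1}\pi^x\,(L^+_{F_r}\Psi)(x)=A^{-1}\Psi(v_{\max}).\]
Hence
\begin{equation}\label{eq:top}
\Psi_{r-1}(v_{\max})=A\,F_r(v)^{-1}\,\pi^v.
\end{equation}

\smallskip\noindent\emph{Step 3: going back in time.}
Put $\Psi_{\ell-1}=D_{F_\ell}\Psi_\ell$ for $\ell=r-1,\dots,1$.
Put $v_{r-1}=v$ and $v_{\ell-1}=v_\ell^\downarrow$, so that $\rk v_\ell=\ell+1$.
We claim the following for $0\le\ell\le r-1$.
\begin{enumerate}
\item[(i)] $\Psi_\ell(x)\in S\otimes\Lambda(x,\ell)$ for all $x$.
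\item[(ii)] $\Psi_\ell(x)=0$ if $\rk x>\ell+h-r$. If $\rk x=\ell+h-r$, then $\Psi_\ell(x)=\pm[x,x^\uparrow][x^\uparrow,x^{\uparrow\uparrow}]\cdots\Psi_{r-1}(v_{\max})$, where the chain runs up to $v_{\max}$.
\item[(iii)] At elements of rank greater than $\ell$, the sections $L^+_{F_{\ell+1}}\Psi_\ell$ and $L^-_{F_\ell}\Psi_\ell$ agree. They vanish there except at $v_\ell$, where their value is $\pm[v_\ell,v_{\ell+1}]\cdots[v_{r-2},v_{r-1}]\,e_{c(v)}$.
\end{enumerate}
Claims (i) and (ii) follow from the definition of $D_F$ by descending induction on $\ell$.
They show that $(x,\ell)$ is active whenever $\rk x>\ell$ and $\Psi_\ell(x)\ne0$.
So the agreement in (iii) follows from \eqref{eq:active}.
The rest of (iii) follows by descending induction, using Step~2 and Lemma~\ref{lem:darboux} with $n=\ell+1$.

\smallskip\noindent\emph{Step 4: the final section.}
By (iii) and Lemma~\ref{lem:basis}~(a), $L^-_{F_0}\Psi_0$ equals $\pm\bar\pi_v$ at $v_{\min}$ and $0$ elsewhere.
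With the same sign, the section
\[\Xi(x)=\pm F_0(x)B^{-1}\,\pi_x\bar\pi_v\in S\otimes\Lambda(x,0)\]
has the same image under $L^-_{F_0}$.
For $\rk x\le h-r$, either $\Lambda(x,0)=0$ or $b^-_x(F_0)$ is invertible.
So $\Psi_0=\Xi$ on these ranks, by induction on the rank.
Evaluating at $\iota v$ and using (ii) and \eqref{eq:top}, we obtain
\[F_0(\iota v)B^{-1}\otimes\pi_{\iota v}\bar\pi_v=A\,F_r(v)^{-1}\otimes\beta,\]
where $\beta\in e_{c(v)^*}\Lambda_{h-2}e_{c(v)}$ depends only on $v$ and on the choices fixed for $P$.
By \eqref{eq:iota}, this one-dimensional space is spanned by $\pi_{\iota v}\bar\pi_v$.
Therefore
\[F_r(v)=\kappa\,B\,F_0(\iota v)^{-1}A\]
for a rational number $\kappa$ that does not depend on $S$ or $F$.

To find $\kappa$, take $S=\Real$, $A=B=1$ and $F(x)=z^{n_x}$, where $z>0$ and the real numbers $n_x$ ($x\in P$) are linearly independent over $\Rat$.
Let $z\to\infty$.
After any sequence of toggles, each label is asymptotic to a power of $z$ with coefficient $1$, and the exponents are still linearly independent.
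Indeed, independence excludes ties in \eqref{eq:toggle}, and a toggle replaces one exponent $n_x$ by $n_u+n_w-n_x$ for suitable covers $u$ and $w$.
Hence $\kappa=1$.
\end{proof}

\subsection{Rowmotion and Coxeter-motion}

\begin{proof}[Proof of parts (a) and (b) of Theorems~\ref{thm:main1} and \ref{thm:main2}]
Rowmotion is a sequence of moves from the admissible height function $s=-\rk$ to $s+2$.
For a Coxeter-motion map $\gamma$, choose $\xi:I\to\Int$ such that $\xi(j)=\xi(i)+1$ whenever $i\sim j$ and $\sigma_i$ is applied before $\sigma_j$.
This is possible because $I$ is a tree.
After adding a constant to $\xi$, the function $s=\xi\circ c$ is an admissible height function, and $\gamma$ is a sequence of moves from $s$ to $s+2$.

For periodicity, take $s'=s+2h$ in either case.
We have $|s(v)-s(\iota v)|\le\Delta(v,\iota v)\le h$.
So Proposition~\ref{prop:local} applies both to $\iota v$ with $t_0=s(v)$ and to $v$ with $t_0=s(v)+h$.
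It gives
\[F(v,s(v)+2h)=B\,F(\iota v,s(v)+h)^{-1}A=B\bigl(BF(v)^{-1}A\bigr)^{-1}A=BA^{-1}F(v)B^{-1}A.\]

For Theorem~\ref{thm:main1}~(b), take $s=-\rk$, $s'=s+2\rk v$ and $t_0=s(\iota v)$; then $t_0+h=s'(v)$.

For Theorem~\ref{thm:main2}~(b), let $s$ be a height function with values in $\{n,n+1\}$, equal to $n$ on the files that $\delta$ toggles first.
Then $\delta$ is a sequence of moves from $s$ to a height function $s'$ with values in $\{n+h,n+h+1\}$.
Both are admissible, since they have the form $\xi\circ c$.
Comparing parities gives $s'(v)=s(\iota v)+h$, so Proposition~\ref{prop:local} applies with $t_0=s(\iota v)$.
\end{proof}

\section{File homomesy}

We follow Okada's idea \cite[Section~6]{O} of linearizing the file products.
Some care is needed, because the abelianization $\mathcal A$ of $S^\times$ may have torsion.
We write $\mathcal A$ additively, and denote the class of $y\in S^\times$ by $[y]$.

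\begin{proof}[Proof of Theorem~\ref{thm:main1}~(c) and Theorem~\ref{thm:main2}~(c)]
The bijection $\theta(y)=BA^{-1}yB^{-1}A$ fixes $A$ and $B$ and preserves the relation \eqref{eq:E}.
By periodicity, the rule $F(x,t+2h)=\theta(F(x,t))$ therefore extends $F(x,t)$ to a solution of \eqref{eq:E} for all $t\equiv\rk x\pmod 2$, with all sums invertible.
The class $[F(x,t)]$ has period $2h$ in $t$.
Ranks within a file have the same parity, so for $t$ of that parity we can put
\[Y_i(t)=\sum_{x\in P^i}[F(x,t)].\]
The class of the product in question is $\sum_{k=0}^{h-1}Y_i(t+2k)$.

We first show that
\begin{equation}\label{eq:Y}
Y_i(t)+Y_i(t+2)=\sum_{j\sim i}Y_j(t+1)+\delta_{i,m^*}[A]+\delta_{i,m}[B].
\end{equation}
By \eqref{eq:E}, the left side is the sum over $x\in P^i$ of $[\sum_{u\lessdot x}F(u,t+1)]-[\sum_{w\gtrdot x}F(w,t+1)^{-1}]$.
Group these terms by the rank $r$ of $u$ or $w$ in $\widehat P$.
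The ranks $0$ and $h$ contribute $\delta_{i,m}[B]$ and $\delta_{i,m^*}[A]$.
For $1\le r\le h-1$, Lemma~\ref{lem:mesh} shows that at most two elements of rank $r$ have color adjacent to $i$.
If there is one, with label $y$, it occurs in exactly one term, which contributes $[y]$.
If there are two, with labels $y$ and $z$, they contribute $[y+z]-[y^{-1}+z^{-1}]$.
This equals $[y]+[z]$, because $y^{-1}+z^{-1}=y^{-1}(y+z)z^{-1}$.
Thus \eqref{eq:Y} holds.

By \eqref{eq:Y}, each $Y_i(t)$ is an integer combination of $[A]$, $[B]$ and the values $Y_j(t')$ with $t'\in\{0,1\}$, and the coefficients do not depend on $\mathcal A$.
To compute the coefficients of $\sum_kY_i(t+2k)$, we may therefore solve \eqref{eq:Y} in a $\Rat$-vector space.
There it has the constant solution
\[Y_i^0=\langle\varpi_i^\vee,-w_0\lambda\rangle[A]+\langle\varpi_i^\vee,\lambda\rangle[B].\]
The differences $Z_i=Y_i-Y_i^0$ are updated by $Z_i\mapsto-Z_i+\sum_{j\sim i}Z_j$, which is the action of the $i$th simple reflection on $\sum_jZ_j\alpha_j$.
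So two time steps act on this vector as a Coxeter element $C$.
Since $C$ has order $h$ and fixes no nonzero vector, $\sum_{k=0}^{h-1}C^k=0$.
Hence $\sum_{k=0}^{h-1}Y_i(t+2k)=hY_i^0$, which is the assertion.
\end{proof}

\end{document}
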